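\documentclass[12pt]{amsart}
\usepackage[textwidth=400pt,marginratio=1:1]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand\O{\mathcal O}
\newcommand\PP{\mathbb P}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\E{\mathcal E}
\newcommand\F{\mathcal F}
\newcommand\N{\mathcal N}
\newcommand\sfZ{\mathsf Z}
\newcommand\bd{\mathbf d}
\newcommand\bff{\mathbf f}
\newcommand\bp{\mathbf p}
\newcommand\bv{\mathbf v}

\begin{document}

\title{Stable reflexive sheaves and coprime monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gholampour and Kool computed the Euler characteristics of the moduli spaces of rank 2 stable reflexive sheaves on $\PP^3$. We give a short proof of their formula which does not use the theory of toric sheaves. We show directly that, up to twist, the module of sections of a torus fixed sheaf is generated by three or four constant vectors divided by pairwise coprime monomials. Chern classes, stability, and moduli can all be read off from these generators, and the formula becomes a count of sets of monomials.
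\end{abstract}

\maketitle

\section{Introduction}

Rank 2 $\mu$-stable reflexive sheaves on complex projective space $\PP^3$ with Chern classes $c_1,c_2,c_3\in\Z$ have a quasi-projective coarse moduli space $\N_{\PP^3}(2,c_1,c_2,c_3)$ \cite{Har,HL}. Its geometry is complicated in general, but its topological Euler characteristic $e(\cdot)$ depends only on the sheaves fixed by the torus of $\PP^3$. A.~Gholampour and M.~Kool used this to determine
\[
\sfZ^{\mathrm{refl}}_{c_1,c_2}(q)=\sum_{c_3}e(\N_{\PP^3}(2,c_1,c_2,c_3))\,q^{c_3}.
\]
We give a simpler proof of their result \cite[Thm.~1.1]{GK}.

\begin{theorem}[Gholampour--Kool]\label{main}
Let $c_1,c_2\in\Z$, and let $D_i=D_i(c_1,c_2)$ be the sets of integer vectors written out in Section \ref{count}. Then
\[
\sfZ^{\mathrm{refl}}_{c_1,c_2}(q)=-\sum_{\bv\in D_1}q^{\sum_{i<j<k}v_iv_jv_k}+6\sum_{\bv\in D_2}q^{(v_1+v_2)v_3v_4}+4\sum_{\bv\in D_3}q^{v_1v_2v_3}.
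\]
\end{theorem}

The proof in \cite{GK} draws on four general results about sheaves on toric varieties:
\begin{enumerate}
\item[(a)] existence, and uniqueness up to a character, of an equivariant structure on a fixed stable sheaf \cite[Prop.~4.4, 4.5]{Koo},
\item[(b)] the Klyachko--Perling description of equivariant reflexive sheaves by filtrations \cite{Kly,Per1},
\item[(c)] the fact that $\mu$-stability can be tested on equivariant subsheaves \cite[Prop.~4.13]{Koo},
\item[(d)] the identification of the fixed locus with a union of GIT quotients \cite[Thm.~4.15]{Koo}.
\end{enumerate}
Chern classes are computed there by d\'evissage along the invariant lines and points. This step can now be shortened: C.~Tipler \cite{Tip} obtains the Chern classes of rank 2 equivariant reflexive sheaves on $\PP^n$ as elementary symmetric polynomials, from a resolution due to M.~Perling. His treatment starts from (b) and uses (c) for stability.

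Our proof uses none of (a)--(d) and no d\'evissage. Its main step (Proposition \ref{class}) is to look at minimal generators of the module of sections of a fixed sheaf. A minimal generator cannot be divisible by a coordinate. For a rank 2 reflexive sheaf, this forces the generators to be, up to twist,
\[
p_1/f_1,\ \ldots,\ p_n/f_n,
\]
where $p_a\in\C^2$ and the $f_a$ are pairwise coprime monomials. Clearing denominators gives all relations among these fractions, and with them the Chern classes and the stability condition. The three types of sheaves in \cite{GK} are handled at once, and only separate when we list the sets $\{f_1,\ldots,f_n\}$. Unlike (d), the argument does not describe the scheme structure of the fixed locus, which plays no role in Theorem \ref{main}.

Two ingredients come from earlier work. Resolutions of the shape \eqref{res} below were found by T.~Kaneyama on $\PP^2$ \cite{Kan} and by Perling on toric surfaces \cite[Thm.~5.3]{Per2}, and we derive Chern classes from them as Tipler does. The multigrading in Lemma \ref{grading} is produced by a generalized eigenspace argument, which C.~Amiot and S.~Oppermann use for finite-dimensional modules over graded algebras \cite[Thm.~4.2]{AO}. We prove both in the form we need. Our contribution is the direct passage from a fixed sheaf to its generators, and the resulting proof of Theorem \ref{main}. \\

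\noindent\textbf{Notation.} Let $S=\C[x_1,\ldots,x_4]$ and $L=\C[x_1^{\pm1},\ldots,x_4^{\pm1}]$. The torus $T=(\C^*)^4$ acts on $\PP^3=\operatorname{Proj}S$ by scaling the coordinates, and a sheaf $\F$ is \emph{invariant} if $t^*\F\cong\F$ for all $t\in T$. We write $\Gamma_*(\F)=\bigoplus_{d\in\Z} H^0(\F(d))$. \emph{Graded} refers to total degree and \emph{multigraded} to the $\Z^4$-grading by exponents. Monomials have coefficient 1, and $|\bv|$ is the sum of the entries of a vector $\bv$.

\section{Invariant sheaves and multigraded modules}

In this section, we list the standard facts we use and put a multigrading on the sections of an invariant stable sheaf. \\

\noindent\emph{Reflexive sheaves}. Let $\F$ be a coherent sheaf of rank 2 on $\PP^3$.
\begin{enumerate}
\item[(F1)] If $\F$ is reflexive, its sections extend across closed subsets of codimension $\geq2$ \cite[Prop.~1.6]{Har}.
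\item[(F2)] If $\F$ has a locally free resolution of length 1 and is locally free outside a finite set, then it has depth $\geq2$ at every closed point and is reflexive \cite[Prop.~1.3]{Har}.
\item[(F3)] If $\F$ is reflexive, it is $\mu$-stable exactly when $H^0(\F(-k))=0$ for all integers $k\geq c_1(\F)/2$ \cite[Lem.~3.1]{Har}. In that case $\operatorname{End}(\F)=\C$ \cite[Cor.~1.2.8]{HL}.
\item[(F4)] Twisting $\F$ by $\O(m)$ adds $2m$ to $c_1$ and preserves $c_2-c_1^2/4$ and $c_3$ \cite[Sect.~2]{Har}.
\end{enumerate}

\medskip
\noindent\emph{Localization}. Let $\N=\N_{\PP^3}(2,c_1,c_2,c_3)$. Pull-back of sheaves defines an algebraic action of $T$ on $\N$, induced by the action on the Quot scheme from which $\N$ is built \cite[Prop.~4.1]{Koo}. As for any torus action on a quasi-projective variety, $e(\N)=e(\N^T)$ \cite{BB}. We also use that bijective morphisms of complex varieties preserve $e(\cdot)$. \\

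\noindent\emph{Multigradings}. The sheaf associated to a multigraded submodule of $L^2=L\otimes\C^2$ is invariant, because the substitutions $x_i\mapsto t_ix_i$ preserve the submodule. For the converse, a single element of $T$ is enough.

\begin{lemma}\label{grading}
Let $\F$ be an invariant rank 2 $\mu$-stable reflexive sheaf on $\PP^3$. After twisting $\F$, the graded module $M=\Gamma_*(\F)$ is isomorphic to a finitely generated multigraded submodule of $L^2$.
\end{lemma}

\begin{proof}
Since $\F$ embeds in a sum of line bundles, $M$ is finitely generated and torsion free. Take $t=(2,3,5,7)\in T$. Pulling back sections and applying an isomorphism $t^*\F\cong\F$ gives a degree preserving $\C$-linear bijection $\phi:M\to M$ with $\phi(x_is)=t_ix_i\phi(s)$. Decompose each finite-dimensional space $M_d$ into the generalized eigenspaces $M_{d,\lambda}$ of $\phi$. The identity $(\phi-t_i\lambda)x_i=t_ix_i(\phi-\lambda)$ shows that
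\[
x_iM_{d,\lambda}\subset M_{d+1,\,t_i\lambda}.
\]
By unique factorization, $\alpha\mapsto(|\alpha|,t^\alpha)$ embeds $\Z^4$ in the group $\Z\times\C^*$. The sum of the $M_{d,\lambda}$ over any coset of $\Z^4$ is a direct summand of the graded module $M$. As $\operatorname{End}(\F)=\C$, only one coset occurs. So after a shift of degree, the grading of $M$ refines to a multigrading.

Finally, $M$ embeds in $L\otimes_SM$. Monomials are invertible in $L$, so $L\otimes_SM=L\otimes_\C V$, where $V$ is the piece of multidegree 0. Comparing ranks gives $\dim V=2$.
\end{proof}

\section{Invariant rank 2 reflexive sheaves on $\PP^3$}

In this section, we write down some invariant sheaves, show that they account for all fixed points, and count them.

\subsection{Chern classes and stability}

\begin{definition}
\emph{Monomial data} $(\bff,\bp)$ consist of $n\geq3$ pairwise coprime non-constant monomials $f_1,\ldots,f_n\in S$ and pairwise linearly independent vectors $p_1,\ldots,p_n\in\C^2$. We put $d_a=\deg f_a$ and $\bd=(d_1,\ldots,d_n)$. Let $\E(\bff,\bp)$ be the invariant rank 2 sheaf associated to the module
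\[
M(\bff,\bp)=\sum_{a=1}^nS\cdot\frac{p_a}{f_a}\ \subset\ L^2.
\]
\end{definition}

There are only four variables, so $n$ is 3 or 4.

\begin{proposition}\label{Chern}
The sheaf $\E=\E(\bff,\bp)$ is reflexive and $\Gamma_*(\E)=M(\bff,\bp)$. Its total Chern class is $\prod_a(1+d_ah)$, where $h$ is the class of a plane. It is $\mu$-stable if and only if $2d_a<|\bd|$ for all $a$.
\end{proposition}

\begin{proof}
Suppose $\sum_ag_ap_a/f_a=0$ with $g_a\in S$. Clearing denominators shows that $f_a$ divides $g_a\prod_{b\neq a}f_b$, so $f_a$ divides $g_a$. Hence the relations among the generators are the tuples $(\kappa_1f_1,\ldots,\kappa_nf_n)$ with $\kappa\in S\otimes K$, where $K=\{\kappa\in\C^n \mid \sum_a\kappa_ap_a=0\}$. This gives a free resolution of $M(\bff,\bp)$, with sheafification
\begin{equation}\label{res}
0\longrightarrow\O\otimes K\xrightarrow{\ \kappa\mapsto(\kappa_af_a)_a\ }\bigoplus_{a=1}^n\O(d_a)\longrightarrow\E\longrightarrow0.
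\end{equation}
The Chern class formula follows. So does $\Gamma_*(\E)=M(\bff,\bp)$, because line bundles on $\PP^3$ have no $H^1$.

A non-zero $\kappa\in K$ has at least three non-zero entries. The first map of \eqref{res} is therefore injective on fibres except where three of the $f_a$ vanish, and there three coordinates vanish. Thus $\E$ is locally free outside the four coordinate points, and it is reflexive by (F2). The lowest degree occurring in $\Gamma_*(\E)$ is $-\max_ad_a$, so by (F3) stability means $\max_ad_a<|\bd|/2$.
\end{proof}

\subsection{Classification}

\begin{proposition}[Classification]\label{class}
\leavevmode
\begin{enumerate}
\item[$\mathrm{(i)}$] Every invariant rank 2 $\mu$-stable reflexive sheaf $\F$ on $\PP^3$ is isomorphic to a twist of some $\E(\bff,\bp)$.
\item[$\mathrm{(ii)}$] Two $\mu$-stable sheaves $\E(\bff,\bp)$, $\E(\bff',\bp')$ are isomorphic up to twist if and only if, after renumbering, $\bff=\bff'$ and some $g\in\mathrm{GL}(2,\C)$ maps $\C p_a$ to $\C p'_a$ for all $a$.
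\end{enumerate}
\end{proposition}

\begin{proof}
(i) By Lemma \ref{grading}, we may take $M=\Gamma_*(\F)$ to be a multigraded submodule of $L^2$. Choose generators
\[
s_a=x^{\alpha_a}p_a,\qquad\alpha_a=(\alpha_{a1},\ldots,\alpha_{a4})\in\Z^4,\quad p_a\in\C^2,\quad a=1,\ldots,n,
\]
none of which is redundant. We claim that, for all $a$ and $i$,
\begin{equation}\label{key}
p_a\notin\operatorname{span}\{p_b \mid \alpha_{bi}<\alpha_{ai}\}.
\end{equation}
Suppose $p_a=\sum_b\gamma_bp_b$, with $\gamma_b\in\C$ and the sum taken over such $b$. Then
\[
\frac{s_a}{x_i}=\sum_b\gamma_b\,\frac{x^{\alpha_a-\alpha_b}}{x_i}\,s_b.
\]
View both sides as a rational section of a twist of $\F$. The left side is regular where $x_i\neq0$. The coefficients on the right contain no negative power of $x_i$, so the right side is regular where the other three coordinates are non-zero. These two open sets cover the complement of three lines, so $s_a/x_i\in M$ by (F1). This element has smaller degree than $s_a$, so it lies in the submodule generated by the other generators. Then $s_a$ is redundant, a contradiction. This proves \eqref{key}.

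If $p_a$ and $p_b$ are proportional, then \eqref{key}, applied to both $a$ and $b$, gives $\alpha_a=\alpha_b$, and hence $a=b$. So any two of the $p_a$ span $\C^2$.

Multiplying $M$ by a Laurent monomial only twists $\F$, so we may assume $\max_a\alpha_{ai}=0$ for each $i$. Then $s_a=p_a/f_a$ for monomials $f_a\in S$. Given $i$, apply \eqref{key} to an index $a$ with $\alpha_{ai}=0$. Since any two of the $p_b$ span $\C^2$, at most one $f_b$ is divisible by $x_i$. So the $f_a$ are pairwise coprime.

We have $n\geq3$, since otherwise $M$ is free and $\F$ splits. Each $p_a$ is then a linear combination of the vectors $p_b=f_bs_b$ with $b\neq a$. As $s_a$ is not redundant, $f_a\neq1$. Hence $(\bff,\bp)$ are monomial data and $M=M(\bff,\bp)$.

(ii) Put $M=M(\bff,\bp)$ and $M'=M(\bff',\bp')$. An element $g$ as in the statement maps $M$ isomorphically onto $M'$. Conversely, let $\psi:M\to M'$ be an isomorphism of degree $m$. By (F3), the homomorphisms $M\to M'$ of degree $m$ form a 1-dimensional space. This space contains the multihomogeneous components of $\psi$, so $\psi$ is itself multihomogeneous. Extending it to $L^2$, we get $\psi=x^\beta g$ with $\beta\in\Z^4$ and $g\in\mathrm{GL}(2,\C)$.

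No $f_a$ divides another. So the non-zero pieces of $M$ whose multidegrees are minimal in the componentwise order are exactly the lines $\C\,p_a/f_a$, and likewise for $M'$. The map $\psi$ matches these lines, so after renumbering $gp_a\in\C p'_a$ and $f_a=x^\beta f'_a$ for all $a$. Both families of monomials are coprime, so $\beta=0$.
\end{proof}

\subsection{Generating function}\label{count}

For an integer vector $\bv$ of any length, put
\[
B(\bv)=\sum_{i<j}v_iv_j-\frac14|\bv|^2=\frac12\sum_{i<j}v_iv_j-\frac14\sum_iv_i^2,
\]
and consider the conditions
\begin{equation}\label{cond}
|\bv|\equiv c_1 \ \mathrm{mod}\ 2,\qquad\frac{c_1^2}{4}+B(\bv)=c_2,\qquad2v_i<|\bv|\ \text{ for all }i.
\end{equation}
The sets in Theorem \ref{main} are
\begin{align*}
D_1&=\{\bv\in\Z^4_{>0} \mid \bv\text{ satisfies \eqref{cond}}\},\\
D_2&=\{\bv\in\Z^4_{>0} \mid (v_1+v_2,v_3,v_4)\text{ satisfies \eqref{cond}}\},\\
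D_3&=\{\bv\in\Z^3_{>0} \mid \bv\text{ satisfies \eqref{cond}}\}.
\end{align*}
They agree with those of \cite[Sect.~3.3]{GK}, since $B(v_1+v_2,v_3,v_4)=B(\bv)-v_1v_2$.

\begin{proof}[Proof of Theorem \ref{main}]
Fix $c_3$ and let $\N=\N_{\PP^3}(2,c_1,c_2,c_3)$. By Proposition \ref{Chern} and (F4), some twist of $\E(\bff,\bp)$ lies in $\N$ if and only if
\[
\bd\text{ satisfies \eqref{cond}}\qquad\text{and}\qquad\sum_{a<b<c}d_ad_bd_c=c_3.
\]
The twist is then by $\O((c_1-|\bd|)/2)$. Call the unordered set $\{f_1,\ldots,f_n\}$ \emph{admissible} in this case. There are finitely many admissible sets, because $d_a\leq c_3$. We fix a numbering of each.

By Proposition \ref{class}, a point of $\N^T$ is the same as an admissible set together with $n$ distinct ordered points of $\PP^1$ up to projective equivalence. For $n=3$ there is one such configuration. For $n=4$ each configuration has a unique representative
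\[
\bp=\big((1,0),(0,1),(1,1),(1,z)\big),\qquad z\in\C\setminus\{0,1\},
\]
and the first map of \eqref{res} is the matrix with columns $(f_1,f_2,-f_3,0)$ and $(f_1,zf_2,0,-f_4)$. This is an injective map of sheaves for every $z$, so its cokernels form a flat family. After twisting, the family defines a morphism $\C\setminus\{0,1\}\to\N$. We obtain a bijective morphism onto $\N^T$ from a finite disjoint union of points and copies of $\C\setminus\{0,1\}$. Since $e(\C\setminus\{0,1\})=-1$,
\[
e(\N)=e(\N^T)=\#\{\text{admissible triples}\}-\#\{\text{admissible quadruples}\}.
\]

Every set of at least three pairwise coprime non-constant monomials in four variables appears exactly once in the following list, where all exponents are positive.
\begin{enumerate}
\item[(1)] $\{x_1^{v_1},x_2^{v_2},x_3^{v_3},x_4^{v_4}\}$. This is admissible if and only if $\bv\in D_1$ and $c_3=\sum_{i<j<k}v_iv_jv_k$.
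\item[(2)] $\{x_i^{v_1}x_j^{v_2},x_k^{v_3},x_l^{v_4}\}$, for one of the 6 choices of distinct indices with $i<j$ and $k<l$. This is admissible if and only if $\bv\in D_2$ and $c_3=(v_1+v_2)v_3v_4$.
\item[(3)] $\{x_i^{v_1},x_j^{v_2},x_k^{v_3}\}$, for one of the 4 choices of $i<j<k$. This is admissible if and only if $\bv\in D_3$ and $c_3=v_1v_2v_3$.
\end{enumerate}
Multiplying by $q^{c_3}$ and summing over $c_3$ gives the theorem.
\end{proof}

\begin{remark}
If a vector $\bv$ of positive integers satisfies \eqref{cond}, then
\[
4c_2-c_1^2=\sum_iv_i(|\bv|-2v_i)\geq|\bv|.
\]
The equality is the one used in \cite[Sect.~3.4]{GK} to show $c_2>0$. The inequality shows that the sets $D_i$ are finite, which recovers the fact that $\sfZ^{\mathrm{refl}}_{c_1,c_2}(q)$ is a polynomial.
\end{remark}

\end{document}
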